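# The Price of Confidence in a Winner: Optimal Argmin Inference for Every Bounded Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine how precisely the smallest entry of a mean vector can be inferred from bounded IID observations. For every distribution, dimension and sample size, the locally minimax length of a confidence interval is, up to constants, a gap-weighted expected maximum of the empirical process plus a term of order $1/n$. The same complexity decides when a candidate can be removed from an argmin confidence set. No Gaussian approximation is used and no logarithmic factor is lost. The main ingredient is a general lower bound: every function class has a subclass whose optimal value cannot be tested more accurately than a constant times the Rademacher complexity of the whole class.

## 1 Introduction

Suppose $p$ candidates are scored on $n$ test cases. We observe IID vectors $X_1,\dots,X_n\in\mathbb R^p$ with distribution $P$ and mean $\mu$, and want to learn
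$$\theta=\min_j\mu_j,\qquad \Theta=\{j:\Delta_j=0\},\qquad\text{where }\Delta_j=\mu_j-\theta .$$
We assume that $P\in\mathcal P_B$, meaning that each coordinate takes values in some interval of known length $B$.

In a classification competition, $X_{i,j}$ records whether model $j$ errs on case $i$, and $\theta$ is the error rate of the best submission. Two features make such a problem easier than a count of the models suggests. Clearly inferior models hardly matter, and similar models tend to err together. Zhang, Lee and Lei (2024) built an argmin confidence set that benefits from both. They left open the problem of finding optimal confidence intervals for the extreme entry of the mean, and predicted that the answer depends on the gaps and on the correlations.

We solve this problem up to constant factors. With $\bar X$ the sample mean, define
$$\rho_n(\varepsilon)=\mathbb E\max_j\frac{|\bar X_j-\mu_j|}{\Delta_j+\varepsilon},\qquad \varepsilon_n(P)=\inf\{\varepsilon>0:\rho_n(\varepsilon)\le\kappa\},\qquad \ell_n(P)=\varepsilon_n(P)+\frac Bn ,\tag{1}$$
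where $\kappa$ depends only on the significance level. The denominator discounts inferior candidates, and the expected maximum accounts for all dependence between coordinates.

A single interval, valid in finite samples, has length of order at most $\ell_n(P)$ at every $P$ (Theorem 3.1). Every valid interval has length of order at least $\ell_n(P)$ at $P$ or at a small perturbation of $P$ with comparable gaps (Theorem 3.2). Theorem 4.1 is the corresponding result for argmin confidence sets.

The lower bound is the main contribution. The quantity $\rho_n$ measures the error of estimating *all* the means, whereas $\theta$ is one number, and a functional is often much easier to estimate than the whole parameter. Theorem 3.5 shows that this advantage disappears on a suitable subset of the candidates, whatever their joint behavior.

**Related work.** Argmin confidence sets were studied by Gupta (1965), Hansen et al. (2011) and Mogstad et al. (2024). The closest result to ours is that of Kim and Ramdas (2025), who sharpened the power bound of Zhang et al. and proved local minimax optimality of a sample-splitting test. Their local classes are indexed by a sub-Gaussian variance proxy and the cardinality of a confusion set. The resulting rate is a worst case over all dependence structures, while ours is attached to each distribution. Our procedure is their selection rule with empirical Bernstein calibration, and we claim no novelty for it. Their guarantees also cover unbounded data, which ours do not.

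In learning theory, Kong and Valiant (2018) showed that the best achievable risk can sometimes be estimated with far fewer samples than learning requires. Gollakota et al. (2023) and Bun et al. (2026) related other testing problems to Rademacher complexity, with a quadratic gap in the sample size. Like Gollakota et al., we build hard distributions from a finite sample of $P$.

Several ideas in the proof come from elsewhere. Comparing two mixtures is the standard approach to nonsmooth functionals (Lepski et al., 1999). Random subclasses were used as hard testing problems by Goldreich et al. (1998), and our thinning argument is a multiscale form of soft covering (Wyner, 1975). Couplings with a prescribed index law go back to Fernique; see Liu and Zadik (2026). We also use the first-order condition familiar from log-optimal portfolios. The three deep inputs are the theorems of Talagrand, Bednorz–Latała and Park–Pham stated in Appendix A.

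**Notation** Write $[p]=\{1,\dots,p\}$, and let $[x]$ be the unit mass at a vector $x$. Throughout, $\zeta$ is a vector of independent fair signs and $g$ is standard Gaussian. For vectors $t_j\in\mathbb R^n$,
$$\mathfrak r(t)=\mathbb E\max_j|\langle t_j,\zeta\rangle|,\qquad G(t)=\mathbb E\max_j\langle t_j,g\rangle .$$
A random vector $\xi$ is $K$-sub-Gaussian if $\mathbb Ee^{\langle\lambda,\xi\rangle}\le e^{K^2\|\lambda\|_2^2/2}$ for all $\lambda$. We take $n=2m\ge4$ in Theorems 3.1, 3.2 and 4.1. We fix $\alpha\in(0,1/2)$ and set $K_\alpha=4+8\sqrt{2\log(4/\alpha)}$ and $\kappa=\alpha/(8K_\alpha)$.

## 2 Methods

### 2.1 Separating Selection from Evaluation

An upper bound on $\theta$ needs one good candidate, which can be chosen on separate data. A lower bound only has to be correct at a true minimizer. Neither requires a multiplicity correction.

**Algorithm 1.** Split the data into halves with means $\bar X^{(1)},\bar X^{(2)}$, and let $V_j$ be the unbiased sample variances on the second half. Set
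$$e_j=e_j'+e_0,\qquad e'_j=\sqrt{\frac{2V_j\log(4/\alpha)}{m}},\qquad e_0=\frac{7B\log(4/\alpha)}{3(m-1)} .$$

1. Choose $\hat\jmath\in\arg\min_j\bar X^{(1)}_j$ and report
$$\widehat I=\Big[\min_j(\bar X^{(2)}_j-e_j),\ \bar X^{(2)}_{\hat\jmath}+e_{\hat\jmath}\Big].$$
2. For each $r$, apply step 1 to the differences $D_{i,j}=X_{i,j}-X_{i,r}$, $j\ne r$, with $2B$ in place of $B$. Put $r$ in $\widehat C$ unless the upper endpoint is negative.

### 2.2 Perturbations of a Distribution

To describe the distributions near $P$, fix $\delta\in(0,1)$ and draw $\boldsymbol x=(x_i,x_i')_{i\le n}$ independently from $P$. For $h\in[-1,1]^n$ put
$$Q_h=(1-\delta)P+\frac{\delta}{2n}\sum_{i=1}^n\big\{(1+h_i)[x_i]+(1-h_i)[x_i']\big\}.$$
A *perturbation of $P$ based on $\boldsymbol x$* is a translate of some $Q_h$. Before translation it has the same support as $P$ and lies within total variation distance $\delta$ of $P$. Every perturbation belongs to $\mathcal P_B$.

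## 3 Optimal Length and Coverage

**Theorem 3.1.** *For every $P\in\mathcal P_B$ we have $\mathbb P(\theta\in\widehat I)\ge1-\alpha$. Moreover,*
$$\mathbb P\big(|\widehat I|\le C\ell_n(P)\big)\ge1-\alpha,$$
*where $C$ depends only on $\alpha$.*

**Theorem 3.2.** *There is $c>0$, depending only on $\alpha$ and $\delta$, with the following property. For all $n,p,B$ and $P\in\mathcal P_B$, with probability at least $1-\delta$ over $\boldsymbol x$, every interval $I$ with coverage $1-\alpha$ on $\mathcal P_B$ satisfies*
$$Q^n\big(|I|\ge c\,\ell_n(P)\big)\ge1-2\alpha-\delta$$
*for some $Q$ that is either $P$ or a perturbation of $P$ based on $\boldsymbol x$. Writing $\ell=\ell_n(P)$, the minimum $\theta'$ and the gaps $\Delta'_j$ of $Q$ satisfy*
$$|\theta'-\theta|\le\ell,\qquad c(\Delta_j+\ell)\le\Delta_j'+\ell\le2(\Delta_j+\ell)\quad\text{for all }j .$$

Both theorems are proved in Appendix D.

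**Remark 3.3.** (No asymptotic regime) The constants do not depend on $n$, $p$, $B$ or $P$. Exact ties, singular covariances and $p>e^n$ are all allowed.

**Remark 3.4.** (Covariance is not enough) Let $p=n$, with independent Bernoulli$(1/n)$ coordinates. The largest count is of order $\log n/\log\log n$, so $\ell_n(P)\asymp\log n/(n\log\log n)$. Gaussian noise with the same covariance would suggest $\sqrt{\log n}/n$. Thus the optimal length depends on more than the gaps and the correlations.

### 3.1 Key Ingredients to Theorem 3.2

Consider a simpler experiment with parameter $h\in[-1,1]^n$. One observation is a pair $(U,Y)$, where $U$ is uniform on $[n]$, $Y\in\{-1,1\}$ and $\mathbb E[Y\mid U]=h_U$. For a prior $\Pi$ on $h$, let $\mathcal L_\Pi$ be the law of $n$ observations that are IID given $h$.

**Theorem 3.5.** *For every $\delta\in(0,1)$ there is $c_\delta\in(0,1]$ such that the following holds. Let $t_1,\dots,t_p\in\mathbb R^n$ and $0<\gamma\le c_\delta\mathfrak r(t)$. There are a nonempty $S\subseteq[p]$ and finitely supported priors $\Pi_0,\Pi_1$ such that*

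*(a) $\max_{j\in S}\langle t_j,h\rangle$ is at most $\gamma/2$ on the support of $\Pi_0$, and at least $\gamma$ on the support of $\Pi_1$;*

*(b) $\max_{j\in[p]}|\langle t_j,h\rangle|\le\gamma/c_\delta$ on both supports;*

*(c) $\mathrm{TV}(\mathcal L_{\Pi_0},\mathcal L_{\Pi_1})\le\delta$.*

The order $\mathfrak r(t)$ cannot be improved.

**Proposition 3.6.** *There is an estimator $\hat h$ such that $\mathbb E\max_j|\langle t_j,\hat h-h\rangle|\le C\mathfrak r(t)$ for all $h$ and $t$, with $C$ universal.*

For example, let $t_j$ list the $\pm1$ predictions of classifier $j$ on $n$ inputs, divided by $n$. Then $\langle t_j,h\rangle$ is one minus twice its error rate, and $\mathfrak r(t)$ is the empirical Rademacher complexity. On some subclass, testing the error of the best classifier is therefore as hard as estimating the errors of all classifiers in the original class.

To prove Theorem 3.5 we draw $h$ from a product law and thin the candidates along a chaining tree. A typical $h$ then has no good match among the survivors. Yet conditioning $h$ to have a good match barely changes the law of the data.

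Thinning reduces a process only when chaining controls it. A Rademacher process also has an $\ell_1$ part that chaining does not control. The next result removes this obstacle by making the signs sparse, to different degrees in different coordinates.

**Proposition 3.7.** *There are universal constants $c_0,C_0>0$ such that the following holds. Suppose $b=\mathbb E\max_j\langle t_j,\zeta\rangle>0$ and $\max_j\|t_j\|_2\le b/16$. Then there exist*

- *a nonempty $T\subseteq[p]$ and vectors $(v_j)_{j\in T}$,*
- *a product law $\nu$ on $\{-1,0,1\}^n$ with symmetric marginals,*
- *a function $\xi=\xi(h)$ that is $1$-sub-Gaussian under $\nu$, and a number $a\ge c_0b$,*

*such that, for $h\sim\nu$,*
$$\mathbb E\max_{j\in T}\langle t_j,h\rangle\ge a,\qquad \mathbb E\max_{j\in T}\{\langle t_j,h\rangle-\langle v_j,\xi\rangle\}\le\frac a8,\qquad G(v)\le C_0b.\tag{2}$$

Proposition 3.7 is proved in Appendix B, and the other two results in Appendix C.

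## 4 Power Guarantees

Fix $r$ with $\Delta_r>0$. Selecting any competitor with $\Delta_j\le\Delta_r/2$ is good enough to expose $r$, so the confusing competitors are
$$\mathbb C_r=\{j\ne r:\Delta_j>\Delta_r/2\}.$$
With $D_{i,j}=X_{i,j}-X_{i,r}$, and an empty maximum read as zero, define
$$H_n(r)=\mathbb E\max_{j\in\mathbb C_r}\frac{|\bar D_j-\mathbb E\bar D_j|}{\Delta_j}+\max_{j\notin\mathbb C_r\cup\{r\}}\frac{\mathbb E|\bar D_j-\mathbb E\bar D_j|}{\Delta_r}.$$

**Theorem 4.1.** *On $\mathcal P_B$, the set $\widehat C$ contains each element of $\Theta$ with probability at least $1-\alpha$. There are $c,C>0$, depending only on $\alpha$ and $\delta$, such that the following holds whenever $\Delta_r\ge CB/n$.*

1. *If $H_n(r)\le\kappa$, then $\mathbb P(r\in\widehat C)\le\alpha$.*
2. *If $H_n(r)>\kappa$, then with probability at least $1-\delta$ over $\boldsymbol x$, every confidence set with the above coverage retains $r$ with probability at least $1-\alpha-\delta$ under some perturbation of $P$ whose mean $\mu'$ satisfies*
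$$\mu'_r-\min_j\mu'_j\ge c\Delta_r .$$
*In this perturbation, $|\mu'_j-\mu'_r|\le\max(\Delta_j,\Delta_r)$ on a set $\mathbb J$ that is either $\mathbb C_r$ or a single competitor. All other competitors can be made to trail $r$ by any prescribed amount.*

**Remark 4.2.** (Cardinality bounds) If the centered differences are $\sigma$-sub-Gaussian, a union bound gives
$$H_n(r)\lesssim\frac{\sigma}{\Delta_r}\sqrt{\frac{\log(2+|\mathbb C_r|)}n},$$
a bound of the kind found in earlier work. It can be arbitrarily loose, for example when many competitors are nearly identical.

**Remark 4.3.** (Other modes of coverage) The proof of part 2 uses coverage only at distributions with a unique minimizer. It therefore applies to non-empty and simultaneous coverage as well.

## 5 Discussion

Weighting, cross-validation and the bootstrap can improve on sample splitting by constants, which matter in practice. Theorems 3.2 and 4.1 show that no valid method can improve the order throughout the perturbations of a distribution.

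The lower bounds are local minimax statements, and we do not claim them at $P$ itself. Our constants are not optimized, and we report no numerical experiments. The upper bound in Theorem 4.1 concerns marginal coverage only. Sharp constants, the optimal dependence on $\alpha$ and unbounded observations are left open.

## References

Bednorz, W. and Latała, R. (2014). On the boundedness of Bernoulli processes. *Ann. Math.* 180.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford.

Bun, M., Desai, R. and Ferreira Pinto Jr., R. (2026). Testing distributions against bounded distinguishers. arXiv:2607.15645.

Goldreich, O., Goldwasser, S. and Ron, D. (1998). Property testing and its connection to learning and approximation. *J. ACM* 45.

Gollakota, A., Klivans, A. and Kothari, P. (2023). A moment-matching approach to testable learning and a new characterization of Rademacher complexity. *STOC*.

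Gupta, S. (1965). On some multiple decision (selection and ranking) rules. *Technometrics* 7.

Hansen, P., Lunde, A. and Nason, J. (2011). The model confidence set. *Econometrica* 79.

Kim, I. and Ramdas, A. (2025). Locally minimax optimal confidence sets for the best model. arXiv:2503.21639.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.

Liu, J. and Zadik, I. (2026). A Bayesian proof of the Bernoulli theorem. arXiv:2608.11031.

Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. *COLT*.

Mogstad, M., Romano, J., Shaikh, A. and Wilhelm, D. (2024). Inference for ranks with applications to mobility across neighbourhoods and academic achievement across countries. *Rev. Econ. Stud.* 91.

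Park, J. and Pham, H. T. (2024). On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes. *Ann. Math.* 199.

Ricard, É. and Xu, Q. (2016). A noncommutative martingale convexity inequality. *Ann. Probab.* 44.

Talagrand, M. (2021). *Upper and Lower Bounds for Stochastic Processes*, 2nd ed. Springer.

Wyner, A. (1975). The common information of two dependent random variables. *IEEE Trans. Inform. Theory* 21.

Zhang, T., Lee, H. and Lei, J. (2024). Winners with confidence: discrete argmin inference with an application to model selection. arXiv:2408.02060.

## A Results Used in the Proofs

All families below are finite, and $L\ge1$ is a universal constant.

**(A1) Majorizing measures** (Talagrand, 2021, Section 2.10). The index set of $(v_j)$ has nested partitions $\mathcal U_k$ with $|\mathcal U_0|=1$, $|\mathcal U_k|\le N_k:=2^{2^k}$ and
$$\max_j\sum_{k\ge0}2^{k/2}\operatorname{diam}U_k(j)\le LG(v).$$
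Here $U_k(j)$ is the cell containing $j$, and diameters refer to $\|v_j-v_{j'}\|_2$. Also, $\mathbb E\max_j\langle v_j,\xi\rangle\le LKG(v)$ for every $K$-sub-Gaussian $\xi$.

**(A2) Bernoulli theorem** (Bednorz and Latała, 2014). If $b=\mathbb E\max_j\langle t_j,\zeta\rangle$, one can write $t_j=z_j+u_j$ with $G(z)\le Lb$ and $\max_j\|u_j\|_1\le Lb$.

**(A3) Selector theorem** (Park and Pham, 2024). Let $\mathcal F$ be a family of subsets of a finite set, each $F\in\mathcal F$ carrying nonnegative weights $\lambda^F$ of total at least $1$. Let $q\in(0,1)$. Suppose that $\sum_{E\in\mathcal G}q^{|E|}>1/2$ for every family $\mathcal G$ such that each $F\in\mathcal F$ contains a member of $\mathcal G$. If $Z$ includes each element independently with probability $q$, then $\mathbb E\max_F\lambda^F(F\cap Z)\ge1/L$.

**(A4) Uniform convexity** (Ricard and Xu, 2016). For $0<\chi\le1$,
$$(\mathbb Ef)^2+\chi\|f-\mathbb Ef\|_{1+\chi}^2\le\|f\|_{1+\chi}^2 .$$

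**(A5) Variance bounds** (Boucheron et al., 2013, Chapter 3). If $h$ has independent coordinates in $[-1,1]$, then $\operatorname{Var}(\max_j\langle t_j,h\rangle)\le4\max_j\|t_j\|_2^2$. If the vectors $(t_{ji})_j$, $i\le n$, are independent with entries bounded by $\eta$ in absolute value, then $\operatorname{Var}\mathfrak r(t)\le\eta\,\mathbb E\mathfrak r(t)$.

**(A6) Empirical Bernstein bound** (Maurer and Pontil, 2009). For each fixed $j$, each of the events $\pm(\bar X^{(2)}_j-\mu_j)>e_j$ has probability at most $\alpha/2$.

We also use symmetrization, contraction, the Sudakov–Fernique inequality, and Khintchine's inequality $\|t\|_2\le\sqrt2\,\mathbb E|\langle t,\zeta\rangle|$.

## B Proof of Proposition 3.7

Take the decomposition (A2) and put $M=Lb$. Let $s_0\ge3$ be a large universal integer, fixed in Part 5, and put $A=32L2^{s_0}$. Let $(m_j)$ be the law of a maximizer of $\langle t_j,\zeta\rangle$, and discard indices with $m_j=0$.

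**Part 1: a logarithmic rescaling.** Each coupling of $J\sim(m_j)$ with $g$ gives an array $Y_j=\mathbb E[g\mid J=j]$. These arrays form a compact convex set. Put $y_{ji}=\operatorname{sgn}(u_{ji})Y_{ji}$, and choose the array that maximizes
$$\sum_jm_j\sum_i|u_{ji}|\,\psi(y_{ji}),\qquad \psi(y)=\begin{cases}\log(1+y/A),&y\ge0,\\ y/A,&y<0.\end{cases}$$
The function $\psi$ is concave with $\psi'(y)=1/(A+y^+)$. Define
$$w_{ji}=\frac{u_{ji}}{A+y_{ji}^+}.$$
The first-order condition says that every coupling satisfies
$$\mathbb E\langle w_J,g\rangle\le\sum_jm_j\langle w_j,Y_j\rangle=\sum_jm_j\sum_i\frac{|u_{ji}|\,y_{ji}}{A+y_{ji}^+}\le M .$$

By Kantorovich duality there are numbers $\beta_j$ with $\mathbb E\max_j(\langle w_j,g\rangle-\beta_j)=0$ and $\sum_jm_j\beta_j\le2M$. The first relation forces $\beta_j\ge0$. Hence $T_*=\{j:\beta_j\le16M\}$ satisfies
$$m(T_*)\ge7/8,\qquad G\big((w_j)_{j\in T_*}\big)\le16M.\tag{3}$$

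Put
$$\mathrm{rem}_j=\|u_j-Aw_j\|_1=\sum_i|u_{ji}|\frac{y_{ji}^+}{A+y_{ji}^+}.$$

Suppose first that $m\{j:\mathrm{rem}_j\le b/16\}\ge3/4$. Let $T$ be the intersection of this set with $T_*$, and take
$$h=\xi=\zeta,\qquad v_j=z_j+Aw_j,\qquad a=b/2.$$
The last two inequalities in (2) follow from the bound on $\mathrm{rem}_j$ and from (3). For the first, the difference between the maxima of $\langle t_j,\zeta\rangle$ over $[p]$ and over $T$ vanishes with probability at least $1/2$. By (A5) its standard deviation is at most $b/4$, so its mean is at most $\sqrt2\,b/4<b/2$. This settles the case.

From now on we may assume that $T^\circ=\{j\in T_*:\mathrm{rem}_j>b/16\}$ has $m(T^\circ)\ge1/8$. Put $a=b/(128L)$.

**Part 2: the large entries are spread out.** Call $(j,i)$ *heavy* if $y_{ji}\ge2^{s_0}$. Set $s_{ji}=\lfloor\log_2y_{ji}\rfloor$ for heavy entries, and $s_{ji}=\infty$ otherwise. Entries that are not heavy contribute at most $M/(32L)=b/32$ to $\mathrm{rem}_j$. Therefore
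$$\sum_{i:\,(j,i)\text{ heavy}}|u_{ji}|\ge\frac b{32}\quad(j\in T^\circ),\qquad |u_{ji}|\le34L\,2^{s_{ji}}|w_{ji}|\quad\text{for heavy }(j,i).\tag{4}$$

An *item* is a triple $x=(i,s,\tau)$ with $s\ge s_0$ and $\tau=\pm1$. Let
$$\mathcal I_j=\{(i,s_{ji},\operatorname{sgn}u_{ji}):(j,i)\text{ heavy}\}.$$
For a set $E$ of items at distinct coordinates, let $\lambda$ have entry $2^s\tau$ at coordinate $i$ for each $(i,s,\tau)\in E$, and zero elsewhere. If $E\subseteq\mathcal I_j$, then $\langle\lambda,Y_j\rangle\ge\|\lambda\|_2^2$. By Jensen's inequality, $\sum_jm_je^{\langle\lambda,Y_j\rangle}\le e^{\|\lambda\|_2^2/2}$. Hence
$$m\{j:E\subseteq\mathcal I_j\}\le\prod_{(i,s,\tau)\in E}e^{-4^s/2}.\tag{5}$$
If two items of $E$ share a coordinate, the left side is zero.

**Part 3: independent selection of items.** Put $q_s=e^{-4^s/4}$ and $\pi_x=2^{-s}q_s$ for $x=(i,s,\tau)$. Since $s\ge3$, we have $\pi_x\ge32e^{-4^s/2}$.

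Only finitely many items belong to some $\mathcal I_j$. Choose $q>0$ with $q\le\pi_x/2$ for all of them, and split $x$ into $\lfloor\pi_x/q\rfloor\ge\pi_x/(2q)$ atoms. Select atoms independently with probability $q$, and let $W$ be the set of items with a selected atom. Then $\mathbb P(x\in W)\le\pi_x$.

Draw $j$ from $m(\cdot\mid T^\circ)$, and form a set $F$ by choosing a uniform atom of each item in $\mathcal I_j$. By (5), every nonempty set $E$ of atoms satisfies
$$\mathbb P(E\subseteq F)\le8(q/16)^{|E|}\le q^{|E|}.$$
A union bound shows that the possible values of $F$ satisfy the hypothesis of (A3). Give the chosen atom at coordinate $i$ the weight $32|u_{ji}|/b$. Then (4) and (A3) yield
$$\mathbb E\max_{j\in T^\circ}\sum_{(i,s,\tau)\in\mathcal I_j\cap W}|u_{ji}|\ge\frac b{32L}=4a.\tag{6}$$

**Part 4: sparse signs.** Generate pairs $(\sigma_i,h_i)$ independently over $i$ as follows. Let $\sigma_i=s$ with probability $2^{-s}$ for $s\ge s_0$, and $\sigma_i=\infty$ otherwise. Write $\pi_0=\mathbb P(\sigma_i<\infty)=2^{1-s_0}$. Given $\sigma_i=s<\infty$, let $h_i=\pm1$ with probability $q_s$ each. In all remaining cases let $h_i=0$.

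Say that $x=(i,s,\tau)$ *occurs* if $(\sigma_i,h_i)=(s,\tau)$. This has probability $\pi_x$. Put $\Lambda=4096L^2$ and $\eta=(\Lambda+1)\pi_0$, and define
$$\phi_{ji}=u_{ji}h_i-\Lambda|u_{ji}|\mathbf 1\{\sigma_i<\infty,\ \sigma_i\ne s_{ji}\},$$
$$\phi^\circ_{ji}=|u_{ji}|\big(\mathbf 1\{\mathcal I_j\cap W\text{ has an item at }i\}-\eta\big).$$
We claim that, with $W$ independent of $(\sigma,h)$,
$$\mathbb E\max_{j\in T^\circ}\sum_i\phi_{ji}\ge\mathbb E\max_{j\in T^\circ}\sum_i\phi^\circ_{ji}.\tag{7}$$

Replace $\phi^\circ$ by $\phi$ one coordinate at a time. At coordinate $i$, condition on the other coordinates, and let $\alpha_j$ be their total contribution to index $j$. Let $j_0$ maximize $\alpha_j-\eta|u_{ji}|$, with maximum $V$. For each item $x$ at coordinate $i$, let $V_x=\max\{\alpha_j+|u_{ji}|:x\in\mathcal I_j\}$.

With $\phi^\circ$ at this coordinate, the expected maximum is at most $V+\sum_x\pi_x(V_x-V)^+$.

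With $\phi$, the maximum is at least $\alpha_{j_0}$ when $\sigma_i=\infty$. It is always at least $V'=\alpha_{j_0}-(\Lambda+1)|u_{j_0i}|$, and it is at least $V_x$ when $x$ occurs. Distinct items at $i$ cannot occur together, so the expected maximum is at least
$$(1-\pi_0)\alpha_{j_0}+\pi_0V'+\sum_x\pi_x(V_x-V')^+ .$$
The first two terms sum to $V$, and $V'\le V$. This proves (7).

Define
$$\mathrm{mis}_j=\sum_i|u_{ji}|\mathbf 1\{\sigma_i<\infty,\ \sigma_i\ne s_{ji}\}.$$
If $s_0$ is large enough that $\eta M\le2a$, then (6) and (7) give
$$\mathbb E\max_{j\in T^\circ}\{\langle u_j,h\rangle-\Lambda\,\mathrm{mis}_j\}\ge2a .$$
Fix a value of $\sigma$ for which the conditional expectation is at least $2a$. Let $\nu$ be the conditional law of $h$, and let
$$T=\{j\in T^\circ:\mathrm{mis}_j\le M/\Lambda\}.$$
Outside $T$ the expression in braces is negative. So $T$ is nonempty and $\mathbb E(\max_T\langle u_j,h\rangle)^+\ge2a$. Since $\mathbb E|\langle u_j,h\rangle|\le2q_{s_0}M$ for each fixed $j$,
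$$\mathbb E\max_{j\in T}\langle u_j,h\rangle\ge2a-2q_{s_0}M.\tag{8}$$

**Part 5: conclusion.** Put $\tilde h_i=2^{\sigma_i}|h_i|$, read as zero when $\sigma_i=\infty$. For $\sigma_i=s$,
$$\mathbb Ee^{\tilde h_i^2/8}\le1+2e^{-4^s/8}\le2 .$$
Hence, for a universal $K$, the vector $\xi=(\tilde h-\mathbb E\tilde h)/K$ is $1$-sub-Gaussian and $h$ is $K2^{-s_0}$-sub-Gaussian. By (A1),
$$\mathbb E\max_j\langle z_j,\pm h\rangle\le LK2^{-s_0}M.\tag{9}$$

Let $v_{ji}=34LK|w_{ji}|$. Taking coordinatewise absolute values is a contraction, so (3) gives $G(v)\le C_0b$. For $j\in T$, the second bound in (4) gives
$$\langle u_j,h\rangle\le\mathrm{mis}_j+34L\sum_i|w_{ji}|\tilde h_i\le\frac a{32}+\langle v_j,\xi\rangle+34LM\,2^{s_0+1}q_{s_0}.\tag{10}$$
Here we used $M/\Lambda=a/32$, $\|w_j\|_1\le M$ and $\mathbb E\tilde h_i\le2^{s_0+1}q_{s_0}$.

The ratio $M/a$ is universal. So for a sufficiently large universal $s_0$, (8) and (9) give the first inequality in (2), and (9) and (10) give the second. ∎

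## C Proofs of Theorem 3.5 and Proposition 3.6

### C.1 Proof of Theorem 3.5

Write $\mathfrak r=\mathfrak r(t)$ and $R=\max_j\|t_j\|_2\le\sqrt2\,\mathfrak r$. It suffices to obtain (a) and (c) for one value $\gamma_0\ge c\mathfrak r$, with the bound $C\mathfrak r$ in (b), where $c,C$ depend only on $\delta$. Indeed, multiplying $h$ by $\gamma/\gamma_0$ amounts to replacing labels at random by fair signs, which cannot increase total variation.

Let $c_1>0$ be a small constant depending on $\delta$, chosen last. Suppose $R\ge c_1\mathfrak r$. Choose $j$ with $\|t_j\|_2=R$, put $S=\{j\}$, and compare $h=0$ with $h=\delta t_j/R$. The Kullback–Leibler divergence of the two samples is at most $\|h\|_2^2=\delta^2$, so $\gamma_0=\delta R$ works.

Now suppose $R<c_1\mathfrak r$. With $b$ as in Proposition 3.7 we have $\mathfrak r\le2b+R$, so $b\ge\mathfrak r/4$ and the proposition applies. Let $h\sim\nu$, $\delta'=\delta/5$ and $F_U=\max_{j\in U}\langle t_j,h\rangle$. The priors will be laws of $\omega h$ for a small amplitude $\omega$.

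**Part 1: the labels carry little information.** Let $\chi\in(0,1/2)$ be a small universal constant, fixed in Part 3. Replace the sample size by a Poisson variable with mean $\lambda n$, where $\lambda=4/\delta'$. It is at least $n$ with probability at least $1-\delta'$, independently of $h$. Returning to sample size $n$ therefore adds at most $\delta'$ to any total variation bound.

The data are now the label counts $\mathbf N=(N_i^\pm)$, which given $h$ are independent Poisson variables with means $\lambda(1\pm\omega h_i)/2$. For $\omega\le1/2$, any two conditional laws of $\mathbf N_i=(N_i^+,N_i^-)$ have $\chi^2$ divergence at most $e^{8\lambda\omega^2}-1$. Choose $\omega$ so that this is at most $\chi$.

Let $l_x$ be the density of $\mathbf N_i$ given $h_i=x$ with respect to its marginal law. Convexity of the divergence gives $\|l_x-1\|_2^2\le\chi$. For any function $f$ of $h_i$,
$$\mathbb E[f\mid\mathbf N_i]-\mathbb Ef=\int(f(x)-\mathbb Ef)(l_x-1)\,d\nu_i(x).$$
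By Minkowski's inequality and (A4),
$$\|\mathbb E[f\mid\mathbf N_i]\|_2^2\le(\mathbb Ef)^2+\chi\|f-\mathbb Ef\|_1^2\le\|f\|_{1+\chi}^2 .$$
This hypercontractive inequality tensorizes over $i$, again by Minkowski's inequality. Thus every event $E$ determined by $h$ satisfies
$$\|\mathbb P(E\mid\mathbf N)\|_2^2\le\nu(E)^{2/(1+\chi)}\le\nu(E)^{2-2\chi}.\tag{11}$$

**Part 2: thinning the candidates.** Define
$$\mathcal B=\Big\{\max_{j\in[p]}|\langle t_j,h\rangle|\le2\mathfrak r/\delta'\Big\},\qquad \mathcal E=\mathcal B\cap\{F_T\ge0.9a\}.$$
Contraction and Markov's inequality give $\nu(\mathcal B^c)\le\delta'/2$. By (2) and (A5), $\nu(\mathcal E^c)\le\delta'$ if $c_1$ is small.

Let $J(h)\in T$ attain $F_T$. Take the partitions (A1) for $(v_j)_{j\in T}$, refined to singletons at all sufficiently large levels. Regard their cells as the nodes of a finite tree whose leaves are singletons, and write $U^-$ for the parent of $U$. Put $\mathcal E_U=\mathcal E\cap\{J\in U\}$ and $\nu_U=\nu(\mathcal E_U)$, and delete nodes with $\nu_U=0$. Define
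$$M_k=\frac{2^kN_k^{2\chi}}{\delta'^2},\qquad q_T=1,\qquad q_U=\min(q_{U^-},M_k\nu_U)\quad(U\in\mathcal U_k,\ k\ge1).$$

Keep the root. Independently keep each child $U$ of a kept node with probability $q_U/q_{U^-}$, so that $U$ is kept with overall probability $q_U$. Let $S$ be the set of indices in kept leaves, and put
$$f=\sum_{\text{kept leaves }U}\mathbf 1_{\mathcal E_U}/q_U .$$
Telescoping along the tree gives
$$f-\mathbf 1_{\mathcal E}=\sum_{k\ge1}\sum_{U\in\mathcal U_k}\Big(\frac{\mathbf 1\{U\text{ kept}\}}{q_U}-\frac{\mathbf 1\{U^-\text{ kept}\}}{q_{U^-}}\Big)\mathbf 1_{\mathcal E_U}.$$

The coefficients are centered and pairwise uncorrelated, with variances $1/q_U-1/q_{U^-}$. Such a variance is zero unless $q_U=M_k\nu_U$. Averaging over the thinning, (11) and Hölder's inequality give
$$\mathbb E\,\big\|\mathbb E[f-\mathbf 1_{\mathcal E}\mid\mathbf N]\big\|_2^2\le\sum_{k\ge1}\frac1{M_k}\sum_{U\in\mathcal U_k}\nu_U^{1-2\chi}\le\sum_{k\ge1}\frac{N_k^{2\chi}}{M_k}\le\delta'^2 .$$
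The number $n_k$ of kept nodes at level $k$ has mean at most $M_k$. By Markov's inequality, some realization of the thinning satisfies both
$$\|\mathbb E[f-\mathbf 1_{\mathcal E}\mid\mathbf N]\|_2\le2\delta'\qquad\text{and}\qquad n_k\le2^{k+2}M_k\ \text{ for all }k\ge1.\tag{12}$$

Fix this realization. Then $\|\mathbb E[f\mid\mathbf N]-1\|_1\le3\delta'<1$, so $\mathbb Ef>0$ and $S\neq\emptyset$. Put $\nu_1=f\nu/\mathbb Ef$. The laws of $\mathbf N$ under $\nu_1$ and $\nu$ are within total variation $3\delta'$. On the support of $\nu_1$, the event $\mathcal E$ holds and $J\in S$, so $F_S\ge0.9a$.

**Part 3: the survivors have a small maximum under $\nu$.** By (12) there is $k_0$, depending only on $\chi$ and $\delta$, such that
$$\log n_k+k\le4\chi2^k\qquad(k>k_0).$$
We may assume that the tree has depth greater than $k_0$. In each node $U$ meeting $S$, choose a representative $j_U\in U\cap S$.

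For $x\ge1$, a union bound shows that, outside an event of probability at most
$$\sum_{k>k_0}n_ke^{-4\chi2^kx^2}\le e^{-(x^2-1)},$$
all these nodes at levels $k>k_0$ satisfy
$$\langle v_{j_U}-v_{j_{U^-}},\xi\rangle\le x\sqrt{8\chi2^k}\,\operatorname{diam}U^- .$$
Sum along each path, apply (A1), and integrate over $x$. Since $\xi$ is centered, every $U\in\mathcal U_{k_0}$ meeting $S$ satisfies
$$\mathbb E\max_{j\in S\cap U}\langle v_j,\xi\rangle\le6\sqrt\chi\,LC_0b .$$

Fix $\chi$ so that $6\sqrt\chi\,LC_0\le c_0/8$. The second inequality in (2) now gives $\mathbb EF_{S\cap U}\le a/4$. There are at most $N_{k_0}$ such cells, and each $F_{S\cap U}$ has variance at most $4R^2$. Therefore
$$\mathbb EF_S\le a/4+2R\sqrt{N_{k_0}} .$$
If $c_1$ is small enough, this is at most $0.3a$, and (A5) gives $\nu(F_S>0.45a)\le\delta'/2$.

Let $\nu_0$ be $\nu$ conditioned on $\mathcal B\cap\{F_S\le0.45a\}$. It is within total variation $\delta'$ of $\nu$. Let $\Pi_0,\Pi_1$ be the laws of $\omega h$ under $\nu_0,\nu_1$. They satisfy (a) with $\gamma_0=0.9\omega a$, and (b) with the bound $2\mathfrak r/\delta'$. The total variation in (c) is at most $3\delta'+\delta'+\delta'=\delta$. ∎

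### C.2 Proof of Proposition 3.6

Draw $N\sim\mathrm{Poisson}(n/2)$, and suppose first that $N$ observations are available. Let $\hat h_i$ be the first label observed at $i$ divided by $1-e^{-1/2}$, or zero if there is none. These variables are independent, have means $h_i$, and are bounded by $3$. Symmetrization and contraction bound the risk by $6\mathfrak r(t)$.

If $N>n$, report zero instead. This event has probability at most $(\sqrt e/2)^n$, and the loss on it is at most $\sqrt{2n}\,\mathfrak r(t)$. ∎

## D Proofs for Length and Power Results

**Lemma D.1.** *Let $d_j>0$ on any set of coordinates, and let $\rho=\mathbb E\max_j|\bar X_j-\mu_j|/d_j$. Then*
$$\mathbb E\max_j\frac{|\bar X_j^{(1)}-\mu_j|+|\bar X_j^{(2)}-\mu_j|+e'_j}{d_j}\le K_\alpha\rho .$$

*Proof.* By Jensen's inequality, each of the first two terms contributes at most $2\rho$. Khintchine's inequality gives
$$\sqrt{V_j/m}\le\frac2m\,\mathbb E_\zeta\Big|\sum_i\zeta_i(X_{i,j}-\mu_j)\Big|,$$
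where the sum runs over the second half. Removing the signs costs a factor $2$. Hence $\mathbb E\max_j\sqrt{V_j/m}/d_j\le8\rho$. ∎

**Lemma D.2.** *There are $\gamma\in(0,1)$ and $C_1\ge1$, depending only on $\alpha$ and $\delta$, such that the following holds. Let $Z_j$, $j\in\mathbb J$, be either the coordinates $X_j$ or the differences $X_j-X_r$ with $j\neq r$. Suppose $d_j\ge C_1B/n$ and*
$$\mathbb E\max_{j\in\mathbb J}|\bar Z_j-\mathbb EZ_j|/d_j\ge\kappa/2 .$$
*With probability at least $1-\delta$ over $\boldsymbol x$, there are priors $\Pi_0,\Pi_1$ and a fixed translation of the laws $Q_h$ such that:*

- *the two mixtures of $n$-samples are within total variation $\delta$;*
- *after translation, $Z_j$ has mean $d_j\eta_j(h)$, with $|\eta_j(h)|\le1$ on both supports;*
- *on the support of $\Pi_0$ all $\eta_j\ge\gamma/4$, and on the support of $\Pi_1$ some $\eta_j\le-\gamma/4$.*

*Proof.* Put
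$$t_{ji}=\frac{\delta\,\{Z_j(x_i')-Z_j(x_i)\}}{2nd_j}.$$
The mean of $Z_j$ under $Q_h$ is a constant minus $d_j\langle t_j,h\rangle$. By symmetrization, $\mathbb E\mathfrak r(t)\ge\delta\kappa/4$. Also $|t_{ji}|\le\delta/C_1$. With $C_1=16/(\delta\kappa)$, (A5) and Chebyshev's inequality give $\mathfrak r(t)\ge\delta\kappa/8$ with probability at least $1-\delta$.

Apply Theorem 3.5 with $\gamma=c_\delta\delta\kappa/8$. Choose the translation so that $\eta_j(h)=a_j-\langle t_j,h\rangle$, where $a_j=3\gamma/4$ on $S$ and $a_j=2\gamma/c_\delta$ off $S$. Properties (a) and (b) give the bounds on $\eta_j$.

An observation from $Q_h$ can be generated from $(U,Y)$ without knowing $h$. With probability $1-\delta$ draw from $P$, and otherwise output $x_U$ or $x'_U$ according to $Y$. Property (c) therefore gives the total variation bound. ∎

### D.1 Proof of Theorem 3.1

Fix $j^*\in\Theta$. Apply (A6) to $j^*$ for the lower endpoint. For the upper endpoint, apply it to $\hat\jmath$ conditionally on the first half, and use $\mu_{\hat\jmath}\ge\theta$. This proves coverage.

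Take $\ell=\ell_n(P)$ and $d_j=\Delta_j+\ell$, so that $\rho_n(\ell)\le\kappa$. By Markov's inequality, the maximum in Lemma D.1 is at most $1/4$ with probability at least $1-\alpha$. On that event, $\Delta_{\hat\jmath}\le(d_{\hat\jmath}+d_{j^*})/4$, so $\Delta_{\hat\jmath}\le2\ell/3$.

The upper endpoint is then at most $\theta+13\ell/12+e_0$, and the lower endpoint is at least $\theta-\ell/4-e_0$. Since $e_0\le CB/n$, the claim follows. ∎

### D.2 Proof of Theorem 3.2

**Case 1:** $\varepsilon:=\varepsilon_n(P)\ge C_1B/n$. By continuity, $\rho_n(\varepsilon)=\kappa$. Apply Lemma D.2 with $d_j=\Delta_j+\varepsilon$, and translate further so that the means are $\theta+d_j\eta_j(h)$.

On the support of $\Pi_1$ the minimum is at most $\theta-\gamma\varepsilon/4$. On the support of $\Pi_0$ it lies in $[\theta+\gamma\varepsilon/4,\ \theta+\varepsilon]$.

By coverage under $\Pi_1$ and the total variation bound, under the $\Pi_0$ mixture the interval reaches down to $\theta-\gamma\varepsilon/4$ with probability at least $1-\alpha-\delta$. By coverage under $\Pi_0$, it reaches up to $\theta+\gamma\varepsilon/4$ with probability at least $1-\alpha$. So some $h$ in the support of $\Pi_0$ gives $|I|\ge\gamma\varepsilon/2$ with probability at least $1-2\alpha-\delta$.

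At this $h$ we have $\Delta_j'\le d_j$ and $\Delta_j'+\varepsilon\ge\gamma d_j/4$. Since $\varepsilon\le\ell_n(P)\le2\varepsilon$, all the assertions follow.

**Case 2:** $\varepsilon_n(P)<C_1B/n$. Let coordinate $j$ take values in $[l_j,l_j+B]$, and put $\lambda=\delta/n$. Consider $P'=(1-\lambda)P+\lambda[x]\in\mathcal P_B$, with $x$ chosen as follows.

If some $j$ has $\Delta_j\le\lambda B/4$ and $\mu_j-l_j\ge B/2$, take $x=(l_j)_j$. This lowers the minimum by at least $\lambda B/4$. Otherwise take $x=(l_j+B)_j$, which raises it by at least $\lambda B/4$.

The $n$-samples from $P$ and $P'$ are within total variation $\delta$. Under $P$, the interval therefore contains both minima with probability at least $1-2\alpha-\delta$. Its length is then at least $\delta B/(4n)\ge c\,\ell_n(P)$. ∎

### D.3 Proof of Theorem 4.1

If $r\in\Theta$, every $D_j$ has nonnegative mean, so coverage follows from (A6).

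**Part 1.** Fix $j^*\in\Theta$. By Jensen's and Markov's inequalities, with probability at least $1-12\kappa$ the first-half error of $\bar D_j$ is at most $\Delta_j/2$ for all $j\in\mathbb C_r$, and at most $\Delta_r/4$ for $j=j^*$. On this event,
$$\bar D^{(1)}_j-\bar D^{(1)}_{j^*}\ge\Delta_j/2-\Delta_r/4>0\qquad(j\in\mathbb C_r).$$
Hence $\hat\jmath\notin\mathbb C_r$, and $D_{\hat\jmath}$ has mean at most $-\Delta_r/2$.

Condition on the first half and apply Lemma D.1 to this one coordinate. Its second-half error plus $e'_{\hat\jmath}$ exceeds $\Delta_r/4$ with probability at most $4K_\alpha\kappa$. For $C$ large, $e_0<\Delta_r/4$. Thus $r$ is retained with probability at most $12\kappa+4K_\alpha\kappa\le\alpha$.

**Part 2.** One of the two terms of $H_n(r)$ is at least $\kappa/2$. If it is the first, take $\mathbb J=\mathbb C_r$ and $d_j=\Delta_j$. Otherwise let $\mathbb J$ consist of an index attaining the second term, with $d_j=\Delta_r$. In both cases $d_j\ge\Delta_r/2$, so Lemma D.2 applies to the differences when $C\ge2C_1$.

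Translate the remaining competitors upward by a fixed amount, large enough that they trail $r$ as prescribed for every $h$. Under $\Pi_0$, candidate $r$ is then the unique minimizer, so it is retained with probability at least $1-\alpha$. Under $\Pi_1$, some competitor beats it by at least $\gamma\Delta_r/8$.

The two mixtures are within total variation $\delta$. Hence $r$ is retained with probability at least $1-\alpha-\delta$ at some point of the support of $\Pi_1$. At that point, $|\mu'_j-\mu'_r|\le d_j$ for all $j\in\mathbb J$. ∎
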